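\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Osc{\operatorname{Osc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Anomalous slow diffusion from a moment identity.\protect\footnotetext{AMS {\it Subject Classification}. Primary 60J60; secondary 35B27, 35K08.}\protect\footnotetext{{\it Key words and phrases}. Multi-scale homogenization, anomalous diffusion, iterated integrals, heat kernel, Davies's conjecture.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $dy_t=d\omega_t-V'(y_t)dt$ on the line, where $V$ is a sum of infinitely many periodic potentials whose periods grow geometrically. Owhadi proved that $y_t$ is sub-diffusive by estimating its exit times, its mean squared displacement and its tail, each by a separate argument. We derive all three estimates from the identity $\E[u_k(y_t)]=t^k/k!$, where $u_k$ is an explicit iterated integral. The proof is self-contained and uses only It\^o's formula and elementary inequalities. It gives slightly stronger bounds, with explicit exponents. We also give a short, independent proof of Owhadi's estimate for periodic heat kernels in any dimension (Davies's conjecture).
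\end{abstract}

\section{Introduction}

A Brownian particle in a periodic potential is slowed down by a constant factor. If the potential oscillates at infinitely many scales, each scale contributes such a factor, and the time needed to travel a distance $r$ may grow faster than $r^2$. In dimension one this was made quantitative by Owhadi \cite{Ow03}. His proof compares $y_t$ with diffusions in periodic potentials. It rests on a stability inequality for Green functions, on estimates for perturbed cell problems, and on a bound for Laplace transforms of martingales.

The purpose of this paper is to show that none of these tools is needed. The equations $Lu_k=u_{k-1}$, where $L$ is the generator, can be solved by quadrature, and the expectation of $u_k(y_t)$ is known exactly. It remains only to estimate one double integral of the potential. The results are stated in subsection \ref{MRsub}, and their complete proof occupies subsections \ref{Pint} and \ref{Psub}.

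The other main result of \cite{Ow03} is a two-sided bound on periodic heat kernels. It plays no role in our treatment of sub-diffusion. We state it in subsection \ref{MRdav} and prove it separately in subsection \ref{Pdav}. No result of \cite{Ow03} is assumed anywhere.

\subsection{History}

For diffusions on fractals, the usual route starts from exit time estimates, uniform in the starting point. These are chained with the strong Markov property to bound the tail, and the moments are deduced from the tail. We refer to \cite{BB89}, \cite{Ba98} and, for general resistance forms, \cite{Ku04}. Ben Arous and Owhadi \cite{BO03} took this route for multi-scale potentials in any dimension. Their pointwise estimates assume a stability condition, which in dimension one is supplied by the inequality of \cite{Ow03}. A random multi-scale potential in dimension $d\geq2$ has recently been treated in \cite{ABK26}.

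The ingredients of our proof have precedents. The functions $u_k$ are classical: they appear in the theory of strings \cite{KK74} and in the proof of Feller's test for explosion \cite[Section 5.5.C]{KS91}. The product estimate \eqref{step} for effective diffusivities is due to \cite{Ow03}, and we include its short proof. Our subdivision of an interval into $k$ pieces is a deterministic counterpart of the chaining of \cite{BB89}. What we add is the observation that the moment identity for $u_k$ yields all three estimates directly.

The question on periodic heat kernels goes back to Davies \cite{Da93} and was studied by Norris \cite{No97}. For more regular coefficients, finer asymptotics are known in terms of the principal eigenvalue of an exponentially tilted operator: see \cite{Ts08}, \cite{HKN20} and \cite{LTY26}. We use the same eigenvalue, through Nagaev's perturbation method \cite{Na57}, together with Cram\'er's change of measure. Our argument needs no local estimate for the tilted process, and it applies directly to bounded measurable potentials.

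\subsection{The model}

Let $\omega_t$ be a standard Brownian motion on $\R$ and let $y_t$ solve
\begin{equation}\label{sde}
dy_t=d\omega_t-V'(y_t)\,dt,\qquad y_0=0,\qquad V(x)=\sum_{k=0}^\infty U_k(x/R_k).
\end{equation}
For a periodic function $f$ we write $\langle f\rangle$ for its mean over a period. The effective diffusivity of a periodic potential $U$ on $\R$ is
\[
D(U)=\big(\langle e^{2U}\rangle\langle e^{-2U}\rangle\big)^{-1}\in[e^{-2\Osc(U)},1],\qquad \Osc(U)=\sup U-\inf U .
\]
The hypotheses are those of \cite{Ow03}.
\begin{enumerate}
\item \underline{The potentials.} Each $U_k$ is smooth, has period $1$ and vanishes at $0$. Moreover
\[
K_1:=\sup_k\|U_k'\|_\infty<\infty,\qquad \lambda_{\max}:=\sup_kD(U_k)<1 .
\]
We put $\lambda_{\min}:=\inf_kD(U_k)$. Since $K_0:=\sup_k\Osc(U_k)\leq K_1/2$, one has $\lambda_{\min}\geq e^{-K_1}$.
\item \underline{The scales.} $R_0=1$, the ratios $R_k/R_{k-1}$ are integers, and
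\[
\rho_{\min}:=\inf_{k\geq1}R_k/R_{k-1}\geq2,\qquad \rho_{\max}:=\sup_{k\geq1}R_k/R_{k-1}<\infty .
\]
\end{enumerate}
Thus $V\in C^1(\R)$ and $\|V'\|_\infty\leq2K_1$, so that \eqref{sde} is well posed. We write $L=\frac12\partial_x^2-V'\partial_x$ for the generator and $\tau(r)=\inf\{t:|y_t|\geq r\}$ for the exit time.

\section{Main results}

\subsection{Sub-diffusive behavior}\label{MRsub}

Define
\[
\nu_-=\frac{\ln(1/\lambda_{\max})}{\ln\rho_{\max}},\qquad \nu_+=\frac{\ln(1/\lambda_{\min})}{\ln\rho_{\min}},
\]
\[
\alpha=\nu_--\frac{4K_1}{\rho_{\min}\ln\rho_{\max}},\qquad \beta=\nu_++\frac{4K_1}{\rho_{\min}\ln\rho_{\min}} .
\]

\begin{Theorem}\label{main}
Assume that $\alpha\geq0$. There are constants $c,C>0$, depending only on $K_1$, such that
\begin{align}
c\,r^{2+\alpha}\leq\E[\tau(r)]&\leq C\,r^{2+\beta}&&\text{for }r\geq1,\label{exit}\\
c\,t^{2/(2+\beta)}\leq\E[y_t^2]&\leq C\,t^{2/(2+\alpha)}&&\text{for }t\geq C,\label{msd}\\
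\ln\P[|y_t|\geq h]&\leq1-c\Big(\frac{h^{2+\alpha}}{t}\Big)^{1/(1+\alpha)}&&\text{for }t,h>0.\label{tail}
\end{align}
\end{Theorem}

Expanding the exponents gives the sub-diffusivity theorems of \cite{Ow03}.

\begin{Corollary}\label{cor}
Let $\kappa=1+4K_1+K_1^2$ and $\rho_0=\exp\big(2\kappa/\ln(1/\lambda_{\max})\big)$. If $\rho_{\min}>\rho_0$, then $\alpha>0$,
\[
\nu_3:=\nu_--\frac{\kappa}{\ln\rho_{\min}\ln\rho_{\max}}>0,
\]
and the following statements hold.
\begin{enumerate}
\item $\E[\tau(r)]=r^{2+\nu_1(r)+\epsilon(r)}$, where $\alpha\leq\nu_1(r)\leq\beta$ and $\epsilon(r)\to0$ as $r\to\infty$.
\item For $t>t_0(K_1,\rho_{\min},\rho_{\max})$ one has $\E[y_t^2]=t^{1-\nu_2(t)/2}$, where
\[
\nu_3\leq\nu_2(t)\leq\nu_++\frac{\kappa}{(\ln\rho_{\min})^2}.
\]
\item There are $C_3,C_6>0$, depending only on $K_1$, such that if $t\geq h>0$ and $h^2/t\geq C_3(t/h)^{-\nu_-/2}$, then
\[
\ln\P[|y_t|\geq h]\leq-C_6\,\frac{h^2}{t}\Big(\frac th\Big)^{\nu_3}.
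\]
\end{enumerate}
\end{Corollary}

These are Theorems 2.1, 2.2 and 2.3 of \cite{Ow03} (in the numbering of the arXiv version), with the constants there equal to $C_1=4K_1$, $C_2=C_7=\kappa$, $C_4=0$ and $C_5=1$. The third statement holds a fortiori with any $C_4>0$.

\subsubsection{Description of the proof}

Let $u_0=1$, and let $u_k$ solve $Lu_k=u_{k-1}$ with $u_k(0)=u_k'(0)=0$. It\^o's formula gives
\[
\E[u_k(y_t)]=\frac{t^k}{k!}.
\]
For $V=0$ this is the formula for the even moments of a Gaussian variable.

In general $u_k(x)$ is the integral of a positive function over a simplex of dimension $2k$. Cut $[0,x]$ into $k$ equal intervals. The simplex then contains a product of $k$ triangles, one over each interval. The integral over a triangle of side $r$ is comparable to $\Psi(r)=r^2/D$, where $D$ is the effective diffusivity of the scales smaller than $r$. Indeed these scales average out, while the larger ones are constant up to a bounded error. Hence
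\[
u_k(x)\geq\big(c\,\Psi(|x|/k)\big)^k .
\]
The exit times come from $k=1$, the mean squared displacement from $k=1$ and $k=2$, and the tail from Markov's inequality with a suitable $k$.

\subsubsection{Self-similar media}

When the medium is self-similar, the same proof works for every ratio and gives a single exponent.

\begin{Proposition}\label{self}
Let $U_k=U$ and $R_k=\rho^k$ for all $k$, with $\rho\geq2$. Then the limit
\[
\nu=-\lim_{n\to\infty}\frac{1}{n\ln\rho}\ln D\Big(\sum_{k<n}U(\cdot/\rho^k)\Big)\geq0
\]
exists, and \eqref{exit}, \eqref{msd}, \eqref{tail} hold with $\alpha$ and $\beta$ both replaced by $\nu$.
\end{Proposition}

Thus $\E[\tau(r)]$ and $\E[y_t^2]$ are comparable to $r^{d_w}$ and $t^{2/d_w}$, with the same $d_w=2+\nu$. In \cite{Ow03} the two exponents are identified only to first order in $1/\ln\rho$.

\subsection{Davies's conjecture}\label{MRdav}

Let $d\geq1$, $\T^d=\R^d/\Z^d$ and $U\in L^\infty(\T^d)$. Put $m(dx)=e^{-2U(x)}dx/\int_{\T^d}e^{-2U}$. Let $X_t$ be the diffusion on $\R^d$ associated with the Dirichlet form $\frac12\int|\nabla f|^2dm$ on $L^2(m)$, and let $p(t,x,y)$ be its heat kernel with respect to $m$. The effective diffusivity is the symmetric matrix $D$ given by
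\[
l\cdot Dl=\inf_{f\in C^\infty(\T^d)}\int_{\T^d}|l-\nabla f|^2dm .
\]
In particular $e^{-2\Osc(U)}I\leq D\leq I$. The following is Theorem 2.8 of \cite{Ow03}.

\begin{Theorem}\label{dav}
There are constants $C_*,C'$, depending only on $d$ and $\Osc(U)$, with the following property. Suppose that $C_*\sqrt t<|x-y|<t/C_*$, and put
\[
G=\frac{(y-x)\cdot D^{-1}(y-x)}{2t},\qquad E=C'\Big(\frac{|x-y|}{t}+\frac{\sqrt t}{|x-y|}\Big).
\]
Then $E\leq1/10$ and
\[
e^{-(1+E)G}\leq(2\pi t)^{d/2}(\det D)^{1/2}\,p(t,x,y)\leq e^{-(1-E)G}.
\]
\end{Theorem}

The proof uses two standard facts about $X_t$.
\begin{itemize}
\item \textbf{Aronson's bounds} (see \cite{SC92} for weighted operators). The kernel $p$ is continuous and symmetric. For some $A=A(d,\Osc(U))$ and all $t>0$, $x,y\in\R^d$,
\begin{equation}\label{aronson}
A^{-1}t^{-d/2}e^{-A|x-y|^2/t}\leq p(t,x,y)\leq A\,t^{-d/2}e^{-|x-y|^2/(At)} .
\end{equation}
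\item \textbf{The central limit theorem} (\cite{Le01}, \cite{BM15}). For almost every $x$, the law of $(X_t-x)/\sqrt t$ under $\P_x$ converges, as $t\to\infty$, to the centered Gaussian law with covariance $D$.
\end{itemize}
The second fact serves only to identify a Hessian, so no rate of convergence is required.

\section{Proofs}

\subsection{Davies's conjecture}\label{Pdav}

In this subsection $c$, $C$ and the constants in $O(\cdot)$ depend only on $d$ and $\Osc(U)$. Nothing proved here is used in subsections \ref{Pint} and \ref{Psub}.

\subsubsection{The Laplace transform}

\begin{Lemma}\label{laplace}
For all $t\geq0$, $x\in\R^d$ and $l\in\R^d$ with $|l|\leq c$,
\[
\ln\E_x[e^{l\cdot(X_t-x)}]=\frac t2\,l\cdot Dl+O(1+t|l|^4).
\]
\end{Lemma}

\begin{proof}
For $l\in\mathbb C^d$ let $Q_lf(x)=\E_x[e^{l\cdot(X_1-x)}f(X_1)]$, acting on bounded periodic Borel functions with the supremum norm. Let $\Pi f=\int_{\T^d}f\,dm$. By the upper bound in \eqref{aronson}, $Q_l$ is holomorphic in $l$, and $\|Q_l-Q_0\|\leq C|l|$ for $|l|\leq1$. By the lower bound, $Q_0=\eta\Pi+(1-\eta)S$, where $\eta=\eta(d,\Osc(U))\in(0,1)$ and $S$ is a Markov operator preserving $m$. Hence $\|Q_0^n-\Pi\|\leq2(1-\eta)^n$, and the resolvent
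\[
(\zeta-Q_0)^{-1}=(\zeta-1)^{-1}\Pi+\sum_{n\geq0}\zeta^{-n-1}(Q_0^n-\Pi)
\]
has norm at most $C$ on the circle $|\zeta-1|=\eta/2$.

By the Neumann series, the spectral projection $\Pi_l=\frac1{2\pi i}\oint(\zeta-Q_l)^{-1}d\zeta$ along this circle is defined and holomorphic for $|l|\leq c$, and $\|\Pi_l-\Pi\|\leq C|l|\leq1/2$. It therefore has rank one. So $f_l=\Pi_l1=1+O(|l|)$ satisfies $Q_lf_l=e^{\Lambda(l)}f_l$, where $\Lambda(l)=O(|l|)$ is holomorphic. For real $l$, both $f_l$ and $\Lambda(l)$ are real and $Q_l$ preserves positivity. Comparing $1$ with $f_l$ gives
\begin{equation}\label{power}
\E_x[e^{l\cdot(X_n-x)}]=Q_l^n1(x)=e^{n\Lambda(l)+O(|l|)},\qquad n\in\N .
\end{equation}

Since $p$ is symmetric and invariant under integer translations, $\Pi Q_l^n1=\Pi Q_{-l}^n1$. By \eqref{power}, $\Lambda$ is therefore even. Cauchy's estimates on a smaller ball now give $\Lambda(l)=\frac12l\cdot Hl+O(|l|^4)$ for some symmetric matrix $H$. Taking $l=\theta/\sqrt n$ in \eqref{power}, we find that $\E_x[e^{\theta\cdot(X_n-x)/\sqrt n}]\to e^{\theta\cdot H\theta/2}$ for every $\theta\in\R^d$. These exponentials are then bounded in $L^2$, so the central limit theorem gives $H=D$.

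This proves the lemma for integer $t$. By the Markov property and \eqref{aronson}, an additional time in $[0,1]$ changes the Laplace transform by a factor $e^{O(1)}$.
\end{proof}

\subsubsection{Upper and lower bounds: Theorem \ref{dav}}

Set
\[
l=D^{-1}(y-x)/t,\qquad \varepsilon=|l|+\frac1{|l|\sqrt t},\qquad s=\varepsilon t,\qquad \Delta=s|l|^2 .
\]
Then $G=\frac t2\,l\cdot Dl$, and $\varepsilon$ is comparable to $|x-y|/t+\sqrt t/|x-y|$. We take $C_*$ so large that $\varepsilon\leq1/2$ and that Lemma \ref{laplace} applies to vectors of norm at most $2|l|$. Note that
\[
\varepsilon\Delta=(1+\sqrt t\,|l|^2)^2\geq1+t|l|^4,\qquad\text{so that}\quad \Delta\geq1/\varepsilon\geq2 .
\]
Since $\Delta\leq C\varepsilon G$ and $(2\pi)^{d/2}(\det D)^{1/2}=e^{O(1)}$, it is enough to prove that
\begin{equation}\label{goal}
p(t,x,y)=t^{-d/2}e^{-G+O(\Delta)} .
\end{equation}
The bound $E\leq1/10$ is then obtained by increasing $C_*$.

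Let $w=X_{t-s}-y$. For $|\theta|\leq\varepsilon|l|$, Lemma \ref{laplace} gives
\begin{align*}
\ln\E_x[e^{(l+\theta)\cdot w}]&=\frac{t-s}2(l+\theta)\cdot D(l+\theta)-t(l+\theta)\cdot Dl+O(\varepsilon\Delta)\\
&=-G-\frac s2\,l\cdot Dl+O(\varepsilon\Delta),
\end{align*}
because $t|\theta|^2$ and $s|\theta||l|$ are at most $\varepsilon\Delta$. In particular $Z:=\E_x[e^{l\cdot w}]=e^{-G+O(\Delta)}$. Under the probability $d\bar\P=Z^{-1}e^{l\cdot w}d\P_x$ we also get $\bar\E[e^{\theta\cdot w}]\leq e^{C\varepsilon\Delta}$. Markov's inequality with the $2d$ vectors $\theta=\pm\varepsilon|l|e_i$ then yields
\begin{equation}\label{conc}
\bar\P\big[\max_i|w_i|>Ks|l|\big]\leq2d\,e^{(C-K)\varepsilon\Delta}\leq1/2
\end{equation}
for a large enough $K=K(d,\Osc(U))$.

By the Chapman--Kolmogorov equation,
\[
p(t,x,y)=Z\;\bar\E\big[e^{-l\cdot w}\,p(s,y+w,y)\big].
\]
By \eqref{aronson}, the integrand is at most $Cs^{-d/2}e^{C\Delta}$ for every $w$. It is at least $c\,s^{-d/2}e^{-C\Delta}$ when $\max_i|w_i|\leq Ks|l|$, and by \eqref{conc} this event has probability at least $1/2$. Finally $1\leq t/s\leq\Delta$, and \eqref{goal} follows.\qed

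\subsection{Iterated integrals}\label{Pint}

From now on $c$ and $C$ denote positive constants depending only on $K_1$. Define $u_0=1$ and, for $k\geq1$,
\begin{equation}\label{defu}
u_k(x)=2\int_0^x\!\!\int_0^v e^{2V(v)-2V(z)}\,u_{k-1}(z)\,dz\,dv .
\end{equation}
These functions are nonnegative and of class $C^2$, and they are nondecreasing on $[0,\infty)$. Differentiating twice gives $Lu_k=u_{k-1}$.

\subsubsection{The moment identity}

\begin{Lemma}\label{moment}
The process $u_1(y_t)-t$ is a martingale, and $\E[u_k(y_t)]=t^k/k!$ for all $k\geq0$.
\end{Lemma}

\begin{proof}
For $k\geq1$, It\^o's formula reads
\[
u_k(y_t)=\int_0^tu_{k-1}(y_s)\,ds+\int_0^tu_k'(y_s)\,d\omega_s .
\]
Since $|V(x)|\leq2K_1|x|$, each $u_k'$ grows at most exponentially. Since $|y_s|\leq|\omega_s|+2K_1s$, the stochastic integral is a martingale. Take expectations and use induction on $k$.
\end{proof}

\subsubsection{The size of $u_k$}

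Let $W_n=\sum_{k<n}U_k(\cdot/R_k)$ be the sum of the first $n$ scales, and let $D_n=D(W_n)$. Thus $W_0=0$ and $D_0=1$, and $W_n$ has period $R_{n-1}$ for $n\geq1$. For $r\geq0$ put
\[
n(r)=\min\{n\geq0:\ r<2R_n\},\qquad \Psi(r)=r^2/D_{n(r)} .
\]

\begin{Lemma}\label{size}
For all $x\in\R$ and $k\geq1$,
\[
u_1(x)\leq C\,\Psi(|x|),\qquad u_k(x)\geq\big(c\,\Psi(|x|/k)\big)^k .
\]
\end{Lemma}

\begin{proof}
By reflection we may assume $x>0$. For an interval $I=[a,b]$ of length $r$, let
\[
J(I)=2\iint_{a<z<v<b}e^{2V(v)-2V(z)}\,dz\,dv .
\]
We claim that
\begin{equation}\label{triangle}
c\,\Psi(r)\leq J(I)\leq C\,\Psi(r).
\end{equation}
Let $n=n(r)$. The oscillation of $V-W_n$ on $I$ is at most $K_1r\sum_{k\geq n}R_k^{-1}\leq4K_1$. So replacing $V$ by $W_n$ changes $J(I)$ by a factor of at most $e^{8K_1}$. If $n\geq1$, each half of $I$ has length at least $R_{n-1}$, a period of $W_n$. The average of $e^{\pm2W_n}$ over each half is therefore within a factor $2$ of $\langle e^{\pm2W_n}\rangle$. This is also true for $n=0$. The triangle of integration lies in $I\times I$ and contains the product of the two halves of $I$, which proves \eqref{triangle}.

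The first bound of the lemma follows since $u_1(x)=J([0,x])$. For the second, let $0\leq a<b$ and $j\geq1$. Restricting the integral defining $u_j(b)$ to $z>a$, and using the monotonicity of $u_{j-1}$, we obtain
\[
u_j(b)\geq u_{j-1}(a)\,J([a,b]).
\]
Apply this with $a=(j-1)x/k$ and $b=jx/k$ for $j=1,\dots,k$, and use \eqref{triangle}.
\end{proof}

\subsubsection{The growth of $\Psi$}

\begin{Lemma}\label{growth}
For all $r\geq0$ one has $\Psi(2r)\leq C\,\Psi(r)$. If $\alpha\geq0$, then also
\begin{equation}\label{psi}
c\,r^{2+\alpha}\leq\Psi(r)\leq C\max(1,r)^{2+\beta}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $n\geq1$ and $g=e^{\pm2U_n(\cdot/R_n)}$. On an interval $P$ of length $R_{n-1}$, the function $g$ varies by a factor of at most $e^{2K_1/\rho_{\min}}$. So $\int_Pe^{\pm2W_n}g$ is within this factor of $\langle e^{\pm2W_n}\rangle\int_Pg$. Sum over the intervals $P$ which tile $[0,R_n]$, and multiply the results for the two signs. This shows that $D_n/D_{n+1}$ is within a factor $e^{4K_1/\rho_{\min}}$ of $1/D(U_n)$. For $n=0$ the two quantities are equal. By the definition of $\alpha$ and $\beta$, it follows that
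\begin{equation}\label{step}
\rho_{\max}^\alpha\leq D_n/D_{n+1}\leq\rho_{\min}^\beta\leq e^{3K_1},\qquad n\geq0 .
\end{equation}
Since $n(2r)-n(r)\in\{0,1\}$, we get $\Psi(2r)\leq4e^{3K_1}\Psi(r)$.

Now let $\alpha\geq0$ and $n=n(r)$. Then $\rho_{\max}^n\geq r/2$ and $\rho_{\min}^{n-1}\leq\max(1,r)$, so \eqref{step} gives
\[
(r/2)^\alpha\leq1/D_n\leq e^{3K_1}\max(1,r)^\beta .
\]
Since $2^\alpha\leq\rho_{\max}^\alpha\leq e^{3K_1}$, this proves \eqref{psi}.
\end{proof}

\subsection{Sub-diffusive behavior}\label{Psub}

Lemmas \ref{moment}, \ref{size} and \ref{growth} together give a constant $B=B(K_1)\geq1$ such that
\begin{equation}\label{allmoments}
\E\big[|y_t|^{(2+\alpha)k}\big]\leq\frac{(B\,k^{2+\alpha}\,t)^k}{k!}\leq\big(eB\,k^{1+\alpha}\,t\big)^k,\qquad k\geq1 .
\end{equation}

\subsubsection{Exit times: estimate \eqref{exit}}

By optional stopping, $\E[\tau(r)\wedge t]=\E[u_1(y_{\tau(r)\wedge t})]$, and the right side is bounded in $t$. Letting $t\to\infty$, we see that $\tau(r)$ is finite and that $\E[\tau(r)]$ is a convex combination of $u_1(r)$ and $u_1(-r)$. By Lemma \ref{size},
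\[
c\,\Psi(r)\leq\E[\tau(r)]\leq C\,\Psi(r),
\]
and \eqref{exit} follows from \eqref{psi}.

\subsubsection{Mean squared displacement: estimate \eqref{msd}}

Jensen's inequality and \eqref{allmoments} with $k=1$ give $\E[y_t^2]\leq(Bt)^{2/(2+\alpha)}$, which implies the upper bound.

For the lower bound, Lemmas \ref{size} and \ref{growth} give
\[
u_1(x)^2\leq C\,\Psi(|x|/2)^2\leq C\,u_2(x).
\]
By Lemma \ref{moment}, the variable $u_1(y_t)$ thus has mean $t$ and second moment at most $Ct^2$. The Paley--Zygmund inequality yields $\P[u_1(y_t)>t/2]\geq c$. On this event $\max(1,|y_t|)^{2+\beta}\geq ct$, by Lemma \ref{size} and \eqref{psi}. For $t\geq C$ this forces $y_t^2\geq c\,t^{2/(2+\beta)}$, and the lower bound follows.

\subsubsection{Heat kernel tail: estimate \eqref{tail}}

Let $k$ be the integer part of $\big(h^{2+\alpha}/(e^2Bt)\big)^{1/(1+\alpha)}$. If $k\geq1$, Markov's inequality and \eqref{allmoments} give
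\[
\P[|y_t|\geq h]\leq\Big(\frac{eB\,k^{1+\alpha}\,t}{h^{2+\alpha}}\Big)^k\leq e^{-k}.
\]
The bound $e^{-k}$ is trivial if $k=0$. This proves \eqref{tail} with $c=1/(e^2B)$, and completes the proof of Theorem \ref{main}.\qed

\subsubsection{The exponents: Corollary \ref{cor}}

Write $\delta=1/(\ln\rho_{\min}\ln\rho_{\max})$. The condition $\rho_{\min}>\rho_0$ means that $\kappa\delta<\nu_-/2$. Hence
\[
\alpha\geq\nu_--4K_1\delta\geq\nu_3>\nu_-/2>0,
\]
and Theorem \ref{main} applies. Since $\alpha\leq K_1/\ln\rho_{\max}$, we have $\alpha^2\leq K_1^2\delta$, and so
\begin{equation}\label{expo}
\frac{2\alpha}{2+\alpha}\geq\frac{\alpha}{1+\alpha}\geq\alpha-\alpha^2\geq\nu_3+\delta .
\end{equation}

The first statement is \eqref{exit}, with $\epsilon(r)=O(1/\ln r)$.

For the second, \eqref{msd} gives, for $t\geq C$,
\[
\frac{2\alpha}{2+\alpha}-\frac C{\ln t}\leq\nu_2(t)\leq\beta+\frac C{\ln t}.
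\]
Choose $t_0$ so large that also $C/\ln t_0\leq\delta$. The claim then follows from \eqref{expo} and from $\beta+\delta\leq\nu_++\kappa/(\ln\rho_{\min})^2$.

For the third, let $Y=\frac{h^2}t(t/h)^{\nu_3}$. Since $t\geq h$ and $\nu_3>\nu_-/2$, the hypothesis gives $Y\geq C_3$. By \eqref{expo},
\[
\Big(\frac{h^{2+\alpha}}t\Big)^{1/(1+\alpha)}=\frac{h^2}t\Big(\frac th\Big)^{\alpha/(1+\alpha)}\geq Y .
\]
Let $c$ be the constant in \eqref{tail}, and take $C_3=2/c$ and $C_6=c/2$. Then $\ln\P[|y_t|\geq h]\leq1-cY\leq-C_6Y$.\qed

\subsubsection{Self-similar media: Proposition \ref{self}}

The proof of Theorem \ref{main} used the values of $\alpha\geq0$ and $\beta$ only through \eqref{psi}. It is therefore enough to prove \eqref{psi} with both exponents equal to $\nu$.

For $n,j\geq1$ one has $W_{n+j}=W_n+W_j(\cdot/\rho^n)$. The last term oscillates by at most $2K_1/\rho\leq K_1$ on each interval of length $\rho^{n-1}$. The argument leading to \eqref{step} thus gives
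\[
|\ln D_{n+j}-\ln D_n-\ln D_j|\leq4K_1 .
\]
By Fekete's lemma, applied to the two sequences $4K_1\pm\ln D_n$, the limit $\nu$ exists and $|\ln D_n+n\nu\ln\rho|\leq4K_1$ for all $n$. Since $D_n\leq1$, we have $\nu\geq0$. The case $n=1$ gives $2^\nu\leq\rho^\nu\leq e^{5K_1}$. As $r/2\leq\rho^{n(r)}\leq\rho\max(1,r)$, the bounds \eqref{psi} follow.\qed

\begin{thebibliography}{99}

\bibitem{ABK26} S. Armstrong, A. Bou-Rabee and T. Kuusi. Anomalous scaling limit of a Brownian particle in a log-correlated potential. arXiv:2610.12335, 2026.

\bibitem{BM15} M. Ba and P. Mathieu. A Sobolev inequality and the individual invariance principle for diffusions in a periodic potential. \emph{SIAM J. Math. Anal.} 47 (2015). arXiv:1312.4817.

\bibitem{Ba98} M. T. Barlow. Diffusions on fractals. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1995)}, Lecture Notes in Math. 1690. Springer, 1998.

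\bibitem{BB89} M. T. Barlow and R. F. Bass. The construction of Brownian motion on the Sierpinski carpet. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 225--257.

\bibitem{BO03} G. Ben Arous and H. Owhadi. Multiscale homogenization with bounded ratios and anomalous slow diffusion. \emph{Comm. Pure Appl. Math.} 56 (2003), 80--113.

\bibitem{Da93} E. B. Davies. Heat kernels in one dimension. \emph{Quart. J. Math. Oxford} 44 (1993), 283--299.

\bibitem{HKN20} P. Hebbar, L. Koralov and J. Nolen. Asymptotic behavior of branching diffusion processes in periodic media. \emph{Electron. J. Probab.} 25 (2020). arXiv:2003.01884.

\bibitem{KK74} I. S. Kac and M. G. Krein. On the spectral functions of the string. \emph{Amer. Math. Soc. Transl. (2)} 103 (1974), 19--102.

\bibitem{KS91} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd edition. Springer, 1991.

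\bibitem{Ku04} T. Kumagai. Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms. \emph{Publ. Res. Inst. Math. Sci.} 40 (2004), 793--818.

\bibitem{Le01} A. Lejay. A probabilistic approach to the homogenization of divergence-form operators in periodic media. \emph{Asymptot. Anal.} 28 (2001), 151--162.

\bibitem{LTY26} Z. Liu, H. V. Tran and Y. Yu. Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations. arXiv:2604.19948, 2026.

\bibitem{Na57} S. V. Nagaev. Some limit theorems for stationary Markov chains. \emph{Theory Probab. Appl.} 2 (1957), 378--406.

\bibitem{No97} J. R. Norris. Long-time behaviour of heat flow: global estimates and exact asymptotics. \emph{Arch. Rational Mech. Anal.} 140 (1997), 161--195.

\bibitem{Ow03} H. Owhadi. Anomalous slow diffusion from perpetual homogenization. \emph{Ann. Probab.} 31 (2003), 1935--1969. arXiv:math/0105165.

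\bibitem{SC92} L. Saloff-Coste. Uniformly elliptic operators on Riemannian manifolds. \emph{J. Differential Geom.} 36 (1992), 417--450.

\bibitem{Ts08} T. Tsuchida. Long-time asymptotics of heat kernels for one-dimensional elliptic operators with periodic coefficients. \emph{Proc. London Math. Soc.} 97 (2008), 450--476.

\end{thebibliography}

\end{document}
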